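\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Torific embeddings of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

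\begin{document}

\begin{abstract}
We show that a reduced equidimensional singularity of dimension $d$ and embedding dimension $e$ is resolved by one toric morphism after reembedding it in an affine space of dimension $e+2d-1$. For all $e>d\geq1$ this number cannot be lowered. For the embedded resolution of a germ inside a non singular $n$-fold, the optimal number is $3n-1$. In particular, five coordinates suffice for every plane curve singularity, and four do not. The proofs are independent of the characteristic. The upper bounds start from a log resolution, so they are unconditional in characteristic zero and in low dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Most plane branches are not resolved by a toric modification of the plane. Goldin and Teissier \cite{GT} discovered that this can be repaired by adding suitable functions to the coordinates. An embedding of a singularity in $\A^m$ is called \emph{torific} if some toric modification of $\A^m$ makes its strict transform non singular and transversal to the orbits. If $X$ lies in a non singular germ $(S,O)$, an embedding of $S$ is \emph{torific for the triple} $(O,X,S)$ if one toric modification does this for $S$ and $X$ at once. Teissier asked whether such embeddings always exist (see \cite[Problem A]{T}, and \cite{FGM} for the local form considered here). We study the quantitative version of his problem.

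\subsubsection*{Question}
What is the smallest $m$ such that every singularity of dimension $d$ and embedding dimension $e$ has a torific embedding in $\A^m$? What is the smallest $m$ which works for all triples with $\dim S=n$?

\medskip

The following results on the existence of torific embeddings are known.

\medskip

- No coordinate has to be added when the defining ideal is Newton non-degenerate, by a theorem of Aroca, G\'omez-Morales and Shabbir \cite{AGS}.

- Sandwiched surface singularities were treated by Lejeune-Jalabert and Reguera \cite{LR}, and irreducible quasi-ordinary hypersurfaces by Gonz\'alez P\'erez \cite{GP}.

- De Felipe, Gonz\'alez P\'erez and Mourtada \cite{FGM} treated all reduced curves, in any characteristic. Their main theorem, which is our starting point, says that a generic sequence of maximal contact curves of a plane curve $C$ gives a torific embedding of the triple $(O,C,\A^2)$. It uses one coordinate for each end of the dual graph of the minimal embedded resolution. Cueto, Popescu-Pampu and Stepanov \cite{CPS} gave another construction for complex plane curves.

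- Tevelev \cite{Te2}, building on work of Luxton and Qu \cite{LQ}, proved that every embedded resolution of a projective variety is induced by a toric modification of a large projective space.

\medskip

In these reembeddings the number of new coordinates grows with the complexity of the singularity. We prove that it can be bounded in terms of the dimension alone, and we find the best bound. The answers to the two questions are
\[
m=e+2d-1 \quad (e>d\geq 1) \qquad\text{and}\qquad m=3n-1\quad (n\geq2).
\]

Section \ref{s1} contains the definitions and a criterion, in terms of arcs, for an embedding to be torific. In Section \ref{s2} we attach $2d-1$ lattice polytopes to a log resolution of a germ of dimension $d$. In Section \ref{s3} we show that general functions with these Newton polytopes, added to generators of the maximal ideal, give a torific embedding (Theorem \ref{main}). This proves the upper bounds for all germs and triples in characteristic zero. In positive characteristic it proves them for germs with $d\leq3$ and for triples with $\dim X\leq2$. In the remaining cases it proves them for every germ or triple which has a torific embedding at all (Corollary \ref{cor}). We obtain no new case of resolution of singularities.

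In Section \ref{s4} we prove the matching lower bounds, in every characteristic (Theorems \ref{low1} and \ref{low2}). Thus every triple $(O,C,\A^2)$ has a torific embedding in $\A^5$, and some have none in $\A^4$.

\medskip

The main difficulty in the upper bound is arithmetic. At a point lying on $c$ boundary components of a log resolution, the order vectors of those coordinates which have no other zeros there must generate $\Z^c$. If the new functions are general sections of ample line bundles, any $d-c$ of them may acquire such zeros simultaneously. One is then led to matrices which keep full rank modulo every prime after several rows are deleted. The same matrices occur in the splitting of ramification \cite{Pi,AAIKL}, where small primes are a known obstacle. We avoid them by making enough of the functions \emph{monomial} along each valuation. Lemma \ref{intervals} does this for $c$ components using only the first $2c-1$ functions. That count was suggested by the renaming problem of distributed computing \cite{ABDPR}. The lower bounds adapt to tori ideas of Barth \cite{Ba} and Debarre \cite{De} on subvarieties of small codimension.

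\subsubsection*{Notation}
The field $k$ is algebraically closed, of any characteristic. A \emph{germ} is a scheme $X=\Spec\cO$, where $\cO$ is a reduced equidimensional complete noetherian local $k$-algebra with residue field $k$, of dimension $d\geq1$. We write $O$ for its closed point, $\m$ for its maximal ideal, and $e=\dim_k\m/\m^2$. A \emph{triple} $(O,X,S)$ consists of a regular germ $S$ and a germ $X\subsetneq S$. We abbreviate simple normal crossings to snc. The toric variety of a fan $\Sigma$ is $Z_\Sigma$, and the orbit of a cone $\sigma$ is $O(\sigma)$. For a polytope $Q$ and a linear form $w$, we write $Q(w)$ for the minimum of $w$ on $Q$, and $Q^w$ for the face where it is attained.

\section{Toric resolutions of germs}\label{s1}

\subsection{Torific embeddings and log resolutions}

Let $Y$ be proper over a germ. A morphism from $Y$ to a non singular toric variety is \emph{transversal} if $Y$ is regular and, at each closed point $y$, the local equations of the invariant prime divisors through the image of $y$ pull back to part of a regular system of parameters. Transversality of a closed subscheme to an snc divisor is defined in the same way.

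\begin{definition}
Let $f_1,\dots,f_m$ be non-zero-divisors generating $\m$, and let $\Sigma$ be a regular fan with support $\R^m_{\geq0}$. The \emph{strict transform} $X'$ of $X$ is the reduced closure of $\{f_1\cdots f_m\neq0\}$ in $X\times_{\A^m}Z_\Sigma$. The fan \emph{resolves} $X$ if $X'\to Z_\Sigma$ is transversal. The embedding $(f_1,\dots,f_m)$ is \emph{torific} if some fan resolves $X$. An embedding of $S$ is \emph{torific for the triple} $(O,X,S)$ if no coordinate vanishes on a component of $X$ and one fan resolves both $S$ and $X$.
\end{definition}

We recall some facts on toroidal modifications \cite[Chapter II]{KKMS}. Let $Y\to X$ be proper and birational with $Y$ regular, and let $D$ be an snc divisor on $Y$. At a closed point $y$ take regular parameters $t_1,\dots,t_d$ with $D=\{t_1\cdots t_c=0\}$. The cones $\R^c_{\geq0}$ glue to the cone complex of $D$. Let $\Omega_y(D)$ be the fiber at $y$ of the module of formal logarithmic differentials. It has the basis $d\log t_1,\dots,d\log t_c,dt_{c+1},\dots,dt_d$.

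A regular subdivision of the cone complex defines a \emph{toroidal modification} $(Y',D')\to(Y,D)$. Near $y$ it is the base change by $(t_1,\dots,t_c)$ of a toric modification of $\A^c$. The scheme $Y'$ is regular and $D'$ is snc. Subschemes transversal to $D$ pull back to subschemes transversal to $D'$, and $\Omega_y(D)\to\Omega_{y'}(D')$ is an isomorphism for every closed point $y'$ over $y$.

\begin{definition}\label{logres}
Let $x_1,\dots,x_e$ be non-zero-divisors generating $\m$. A \emph{log resolution} of $X$ with respect to them is a projective birational morphism $\pi\colon Y\to X$, with $Y$ regular, together with an snc divisor $E=E_1+\dots+E_r$ such that:
\begin{enumerate}
\item $\pi^{-1}(O)$ is a union of components of $E$;
\item $E$ supports the divisor of $h=h_0x_1\cdots x_e$, for some non-zero-divisor $h_0$ in the conductor of $\cO$;
\item $E$ supports an effective divisor $F$ with $-F$ ample.
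\end{enumerate}
A log resolution of a triple $(O,X,S)$ is a log resolution of $S$ which is an isomorphism over the generic points of $X$, and on which the strict transform $W$ of $X$ is transversal to $E$.
\end{definition}

We use three forms of resolution of singularities for excellent schemes.

\smallskip
(a) A reduced scheme has a proper birational regular model.

(b) On a regular scheme, an ideal which is nonzero on each component becomes the ideal of a divisor with snc support on a regular scheme, after blow ups centered over its zero locus.

(c) Let $B$ be an snc divisor on a regular scheme and $X$ a reduced subscheme with no component in $B$. After blow ups centered over $\mathrm{Sing}\,X\cup(X\cap B)$, the ambient scheme is regular, the preimage of $B$ and the exceptional divisors form an snc divisor, and the strict transform of $X$ is transversal to it.

\smallskip
All three hold in characteristic zero (Hironaka; see \cite[Theorems 1.1.9 and 1.1.11]{Tem}). In any characteristic, (a) and (b) hold in dimension at most three \cite{CP2,CP1,CJS}, and (c) holds if $\dim X\leq2$ \cite{CJS}.

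\begin{proposition}\label{exist}
A germ has a log resolution if $\operatorname{char}k=0$ or $d\leq3$. A triple has one if $\operatorname{char}k=0$ or $\dim X\leq2$. Any germ or triple with a torific embedding has one.
\end{proposition}

\begin{proof}
Choose generators $x_i$ which vanish on no component of $X$. By (a), Chow's lemma and (b), the germ $X$ has a projective regular model. Since $X$ is affine, every line bundle on this model has a section which is nonzero on each component. So there is an effective divisor $F'$ with $-F'$ ample. Now apply (b) to $h\m\,\cO(-F')$. For a triple, blow up $O$ and apply (c) to the total transform of the coordinate hyperplanes. In both cases condition (3) survives each blow up, because the opposite of its exceptional divisor is relatively ample.

Suppose that $\Sigma$ resolves the embedding $(f_1,\dots,f_m)$. Refining $\Sigma$ changes the strict transforms by a toroidal modification. So we may assume that $Z_\Sigma$ is projective over $\A^m$ and dominates the blow up of the origin. The strict transform, with the pull-back of the toric boundary, is then a log resolution. One takes the $x_i$ among the $f_i$, and $h_0$ a power of $f_1\cdots f_m$.
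\end{proof}

\subsection{Sufficient conditions for an embedding to be torific}

Let $(Y,D)$ be as above. An \emph{arc} on $(Y,D)$ is a $k$-morphism $\eta\colon\Spec k[[t]]\to Y$ whose generic point is outside $D$ and whose \emph{center} $\eta(0)$ is a closed point. If $f$ is invertible on $Y\setminus D$, its \emph{leading term} along $\eta$ is the lowest order term of $f\circ\eta\in k((t))$.

\begin{proposition}\label{crit}
Let $f_1,\dots,f_m$ be generators of $\m$ which are invertible on $Y\setminus D$. Assume that:
\begin{enumerate}
\item[(I)] the forms $d\log f_i$ span $\Omega_y(D)$ at every closed point $y$;
\item[(II)] two arcs along which each $f_i$ has the same leading term have the same center, and the local equations of the components of $D$ at this center have the same leading terms along them.
\end{enumerate}
Then some fan resolves the embedding $(f_1,\dots,f_m)$, and the strict transform of $X$, with the pull-back of the toric boundary, is a toroidal modification of $(Y,D)$.
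\end{proposition}

\begin{proof}
At a closed point $y$, write $f_i$ as a unit times $t^{a_i}$ with $a_i\in\Z^c_{\geq0}$. Let $G$ be the quotient of $\Z^c$ by the $a_i$. Apply (II) to the arcs given by $t_l=\theta_lt$ for $l\leq c$ and $t_l=0$ for $l>c$, with $\theta\in(k^*)^c$. It gives $\mathrm{Hom}(G,k^*)=1$. Taking residues in (I) gives $G\otimes k=0$. Hence $G=0$. So the orders of the $f_i$ map each cone of the complex of $D$ injectively into $\R^m_{\geq0}$, and map its lattice onto a saturated sublattice.

Choose a regular fan $\Sigma$ with support $\R^m_{\geq0}$ such that each image cone is a union of cones of $\Sigma$. It pulls back to a regular subdivision of the complex of $D$. Let $(Y',D')$ be the corresponding toroidal modification. Each of its cones maps isomorphically, with its lattice, onto a cone of $\Sigma$. We get a transversal morphism $Y'\to Z_\Sigma$ which pulls the toric boundary back to $D'$. It remains to see that the proper morphism $Y'\to X\times_{\A^m}Z_\Sigma$ is a closed immersion. For this it is enough to prove injectivity on closed points and on their tangent spaces.

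Let $y'$ be a closed point. Take monomial coordinates $U_1,\dots,U_m$ on a chart of $Z_\Sigma$, such that exactly $U_1,\dots,U_{c'}$ vanish at the image of $y'$. These are local equations of the components of $D'$. By (I) the $d\log U_i$ span $\Omega_{y'}(D')$. Hence the $dU_i$ with $i>c'$ span the kernel of the residue map, which is the cotangent space of the stratum of $y'$. So the tangent map is injective.

Let $y''$ have the same image as $y'$. Choose arcs centered at $y'$ and $y''$ along which $U_1=\dots=U_{c'}=t$. All the $U_i$, and hence all the $f_i$, have the same leading terms along them. The center of an arc on $Y'$ is determined by its center on $Y$ and by the leading terms of $t_1,\dots,t_c$. So (II) gives $y'=y''$.
\end{proof}

\section{The Newton polytopes associated with a log resolution}\label{s2}

Throughout this section we fix a log resolution $(Y,E)$ of a germ of dimension $d$. When it comes from a triple, we also keep the subscheme $W$.

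\subsection{Enlarging the boundary}

We first add many general divisors to $E$, following the method of \cite{LQ,Te2}. After replacing $F$ by $nF+E$ with $n\gg0$, we may assume that $F$ has support $E$, and that the divisors $F_0=F$ and $F_l=F+E_l$, $1\leq l\leq r$, have very ample opposites. For $0\leq l\leq r$, choose a finite dimensional $k$-subspace $G_l\subset H^0(Y,\cO(-F_l))$ which embeds $Y$ in a projective space over $X$. Put $A=d+1+\max_l\dim G_l$. Take elements $g_{l,\alpha}\in G_l$ for $1\leq\alpha\leq A$, and write
\[
\dv g_{l,\alpha}=F_l+H_{l,\alpha}.
\]
Apply Bertini's theorem on the strata contained in $\pi^{-1}(O)$. For $(g_{l,\alpha})$ in a dense open set of parameters, the divisor $D=E+\sum H_{l,\alpha}$ is snc, $W$ is transversal to it, and any $\dim G_0$ of the $g_{0,\alpha}$ span $G_0$. Write $D=\sum_{i\in I}D_i$, where $I$ consists of the indices $l\geq1$ and $(l,\alpha)$. Each $D_i$ is regular, though possibly empty or disconnected.

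Let $M$ be the lattice with basis $b_0$ and $b_{l,\alpha}$. Let $N$ be its dual, and $T=\mathrm{Hom}(M,k^*)$. We regard the characters $\chi^b$ of $T$ as functions on $Y\setminus D$, by setting $\chi^{b_0}=x_1$ and $\chi^{b_{l,\alpha}}=g_{l,\alpha}$. The formulas for the divisors of these functions define vectors $v_i\in N$ with
\[
\dv\chi^b=\sum_{i\in I}\langle b,v_i\rangle D_i .
\]
The $v_i$ do not depend on the choice of the $g_{l,\alpha}$. Neither will the polytopes built below, so we may impose further genericity conditions on the $g_{l,\alpha}$ in Section \ref{s3}.

A \emph{face} is any subset $\sigma\subset I$ with $|\sigma|\leq d$. A subset of $I$ is \emph{special} if it contains the index of a component of $\pi^{-1}(O)$. We write $\sigma^\perp\subset M$ for the annihilator of the $v_i$, $i\in\sigma$, and $M_\sigma=M/\sigma^\perp$. Since $x_1\in\m$, the class of $b_0$ in $M_\sigma$ is nonzero when $\sigma$ is special.

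\begin{lemma}\label{fan}
\begin{enumerate}
\item If $i\in\sigma\subset I$ and $|\sigma|\leq d+1$, there is $\lambda_{i,\sigma}\in M$ taking the value $1$ on $v_i$ and $0$ on the other $v_{i'}$, $i'\in\sigma$.
\item There are affine functions $\delta_i(b)=\langle b,v_i\rangle-\psi_i$, and for each face $\sigma$ a point $m_\sigma\in M_\Q$, such that $\delta_i(m_\sigma)=0$ for $i\in\sigma$ and $\delta_i(m_\sigma)>0$ for $i\notin\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ such that $\sigma$ contains no index $(l,\alpha)$. For (1), take $b_{l,\alpha'}-b_{l,\alpha}$ if $i=(l,\alpha')$, and $b_{l,\alpha}-b_{0,\alpha}$ if $i=l$.

For (2), let $\psi_l$ be the coefficient of $E_l$ in $F_0+\dots+F_r$, and let $\psi_i=0$ for the other indices. For each $l\geq0$ take the average of the $b_{l,\alpha'}$ with $(l,\alpha')\notin\sigma$, and sum over $l$. Then add a small positive multiple of $b_{l,\alpha}-b_{0,\alpha}$ for each $l\geq1$ which is not in $\sigma$.
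\end{proof}

By the lemma, the cones spanned by the $v_i$, $i\in\sigma$, for all faces $\sigma$, form a regular fan $\cF$. Each $w\in|\cF|$ has a unique expression $w=\sum_{i\in\sigma}w_iv_i$ with $\sigma$ a face and all $w_i>0$. We call $\sigma$ the \emph{support} of $w$, and we put $\delta_w=\sum_{i\in\sigma} w_i\delta_i$. This function differs from $w$ by a constant. For a polytope $Q$ we write $Q[w]=\min_Q\delta_w$.

Let $\Delta$ be the intersection of $\{\delta_i\geq0\text{ for all }i\}$ with a rational cube containing all the $m_\sigma$ in its interior. Then $\Delta[w]=0$, and the direction space of the face $\Delta^w$ is $\sigma^\perp_\R$.

The functions $\chi^b$ define a transversal morphism $Y\to Z_\cF$. Let $\sigma$ be a special face. The preimage $D_\sigma^\circ$ of $O(\sigma)$ is empty, or smooth over $k$ of pure dimension $d-|\sigma|$. It embeds in $O(\sigma)$ as a locally closed subvariety, because the $g_{0,\alpha}$ with $(0,\alpha)\notin\sigma$ span $G_0$ and their ratios are characters of $O(\sigma)$. We denote by
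\[
V_\sigma\subset T
\]
the preimage of $D^\circ_\sigma$ under $T\to O(\sigma)=T/T_\sigma$.

\subsection{Dominant pairs}

Number the elements of $I$ by $1,2,\dots,|I|$. A \emph{pair} $p=(\tau_p,\sigma_p)$ consists of two faces $\tau_p\subset\sigma_p$. Its \emph{size} is $|p|=|\tau_p|+|\sigma_p|$. The pair is \emph{open} if $\tau_p\neq\sigma_p$, and \emph{closed} otherwise. An open pair has size between $1$ and $2d-1$, and we give it the \emph{label}
\[
\lambda(p)=\lambda_{i,\sigma_p},\qquad\text{where } i=\min(\sigma_p\setminus\tau_p).
\]
Put $n_i=2^{i+1}d$. For a small rational number $\varepsilon>0$, define
\[
b_p=m_{\sigma_p}+\sum_{i\in\sigma_p\setminus\tau_p}\varepsilon^{n_i}\lambda_{i,\sigma_p},
\qquad
\kappa_{p,i}=\begin{cases}0& \text{if } i\in\tau_p,\\ \varepsilon^{n_i}&\text{if } i\in\sigma_p\setminus\tau_p,\\ 1&\text{if } i\notin\sigma_p.\end{cases}
\]
There is a constant $K\geq1$ such that $K^{-1}\kappa_{p,i}\leq\delta_i(b_p)\leq K\kappa_{p,i}$ for all $p$, all $i$ and all small $\varepsilon$. With $\kappa_p(w)=\max_iw_i\kappa_{p,i}$, this gives
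\begin{equation}\label{cost}
K^{-1}\kappa_p(w)\leq\delta_w(b_p)\leq Kd\,\kappa_p(w).
\end{equation}
We fix such an $\varepsilon$ with $8K^2d\varepsilon\leq1$.

\begin{definition}
An open pair $p$ is \emph{dominant} at $w\in|\cF|$ if $0<8\,\delta_w(b_p)\leq\delta_w(b_{p'})$ for every other pair $p'$ of the same size.
\end{definition}

\begin{lemma}\label{intervals}
Let $w\in|\cF|$ have support $\sigma$. There are open pairs $p_i$, $i\in\sigma$, which are dominant at $w$, have pairwise different sizes, and whose labels form a basis of $M_\sigma$.
\end{lemma}

\begin{proof}
Write $w_i=\varepsilon^{y_i}$, and consider the real intervals $J_i=[y_i,y_i+n_i]$ for $i\in\sigma$. Fix $i\in\sigma$. Since $2d+\sum_{i'<i}n_{i'}<n_i$, there is a point $s\in J_i$ which lies in no $J_{i'}$ with $i'<i$, and is at distance at least $1/2$ from all the endpoints of the intervals. Define $p=p_i$ by
\[
\sigma_p=\{i'\in\sigma\mid y_{i'}<s\},\qquad \tau_p=\{i'\in\sigma\mid y_{i'}+n_{i'}<s\}.
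\]
Then $i=\min(\sigma_p\setminus\tau_p)$ and $0<\kappa_p(w)\leq\varepsilon^{s+1/2}$.

Let $p'\neq p$ have the same size. Then some $i'$ lies in $\sigma_p\setminus\sigma_{p'}$ or in $\tau_p\setminus\tau_{p'}$. In both cases $w_{i'}\kappa_{p',i'}\geq\varepsilon^{s-1/2}$. By \eqref{cost}, $p$ is dominant. Two different dominant pairs cannot have the same size.

The faces $\sigma_{p_i}$ are totally ordered by inclusion. If $i'\neq i$ and $\sigma_{p_{i'}}\subset\sigma_{p_i}$, then $i'\in\sigma_{p_i}$, so $\langle\lambda(p_i),v_{i'}\rangle=0$. Hence the matrix $(\langle\lambda(p_i),v_{i'}\rangle)$ is unitriangular for a suitable ordering of $\sigma$.
\end{proof}

\begin{example}
Let $\sigma=\{1,2\}$. If $w_1=w_2$, we get $p_1=(\emptyset,\sigma)$ and $p_2=(\{1\},\sigma)$, of sizes $2$ and $3$. If $w_2$ is much larger than $w_1$, we get $p_2=(\emptyset,\{2\})$ and $p_1=(\{2\},\sigma)$, of sizes $1$ and $3$.
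\end{example}

\subsection{Construction of the polytopes}

The $j$-th polytope will have a vertex for each dominant pair of size $j$. We also make all its other relevant faces large, so that Bertini's theorem applies in positive characteristic. Given lattice polytopes $Q_j$, we write $M_j^w$ for the subgroup of $M$ generated by the differences of the lattice points of $Q_j^w$.

\begin{proposition}\label{poly}
Let $\Lambda\geq1$ be an integer. There are lattice polytopes $Q_1,\dots,Q_{2d-1}$ in $M_\R$, and a point $a_p\in\lambda(p)+\Lambda M$ for each open pair $p$, such that for every $w\in|\cF|$, with support $\sigma$:
\begin{enumerate}
\item if $p$ is dominant at $w$, then $Q_{|p|}^w=\{a_p\}$;
\item if $Q_j^w$ is not a point, then $M_j^w$ is saturated in $M$ and contains $\sigma^\perp$ and all the $M_{j'}^w$ with $j'>j$;
\item if $j\geq2|\sigma|$, then $M^w_j=\sigma^\perp$.
\end{enumerate}
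\end{proposition}

\begin{proof}
Put $P_j(w)=\min_{|p|=j}\delta_w(b_p)$. A pair can be enlarged to any larger size up to $2d$, and this does not increase the $\kappa_{p,i}$. So \eqref{cost} gives $P_{j'}\leq K^2dP_j$ for $j'>j$. By descending induction on $j$, we construct $Q_j$ as a multiple of a rational polytope $\tilde Q_j$ on which all the $\delta_i$ are non-negative and which satisfies $\tilde Q_j[w]\leq2P_j(w)$.

Let $\Pi$ be a convex Minkowski combination of $\Delta$ and the $\tilde Q_{j'}$, $j'>j$, with positive rational weights. We take the weights of the $\tilde Q_{j'}$ so small that $\Pi[w]\leq P_j(w)/2$ for all $w$. Let $\bar Q$ be the convex hull of the $b_p$ for closed $p$ of size $j$, and of the midpoints $(b_p+b_{p'})/2$ for all $p\neq p'$ of size $j$. Put $Q^0=(\bar Q+\Pi)/2$.

Choose a positive integer $L$ such that $Lb_p\in\Lambda M$ for all $p$ of size $j$, and such that $LQ^0$ is $2\operatorname{rk}M$ times a lattice polytope. For open $p$ of size $j$, put $b'_p=b_p+\lambda(p)/L$. The label $\lambda(p)$ vanishes on $v_i$ for $i\in\tau_p$. So for $L$ large we have
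\[
\tfrac{9}{10}\delta_i(b_p)\leq\delta_i(b'_p)\leq\tfrac{11}{10}\delta_i(b_p)\quad\text{for all } i\in I.
\]
Let $\tilde Q_j$ be the convex hull of $Q^0$ and the $b'_p$. Put $Q_j=L\tilde Q_j$ and $a_p=Lb'_p$. The bound $\tilde Q_j[w]\leq2P_j(w)$ follows by using $b'_p$ or $Q^0$, according as the pair $p$ computing $P_j(w)$ is open or closed.

If $p$ is dominant at $w$, then $\bar Q[w]\geq4\delta_w(b_p)$, and so $Q^0[w]\geq2\delta_w(b_p)$. Thus $\delta_w$ attains its minimum on $\tilde Q_j$ only at $b'_p$. This proves (1).

Let $G=(LQ^0)^w$. Its direction space contains that of $\Pi^w$, so it contains $\sigma^\perp$ and the $M^w_{j'}$ with $j'>j$. By the choice of $L$, the polytope $G/2$ contains a lattice parallelepiped of dimension $\dim G$. Hence the differences of the lattice points of $G$ generate all the lattice vectors parallel to $G$.

Suppose that $j\geq2|\sigma|$. If $j=2|\sigma|$, the closed pair $(\sigma,\sigma)$ has size $j$. If $j>2|\sigma|$, at least two pairs $p$ of size $j$ satisfy $\tau_p\supset\sigma$, because $|I|>d$. In both cases $\bar Q[w]=P_j(w)=0$, so $Q^0[w]=0$. Thus $Q_j^w$ contains $G$, and its direction space is contained in $\sigma^\perp_\R$. This proves (3), and also (2) in this case.

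Suppose that $j<2|\sigma|$. Then $P_j(w)>0$, so $t:=\tilde Q_j[w]$ is positive. If two points $b'_p$ attained this minimum, we would have
\[
Q^0[w]\leq\tfrac12\left(\tfrac{10}{9}t+\tfrac59t\right)<t,
\]
which is absurd. So if $Q_j^w$ is not a point, it is the convex hull of $G$ and at most one $a_p$. Property (2) is then clear, unless $a_p$ is outside the affine span of $G$. In that case $Q^w_j$ is a pyramid over $G$, say of lattice height $n$, and it suffices to find a lattice point of it at height one. If $n=1$ we take the apex. If $n\geq2$, the slice at height one is a translate of $(1-1/n)G$. It contains a translate of the parallelepiped, and therefore a lattice point.
\end{proof}

\subsection{Translating the polytopes into general position}

Let $B$ be the number of couples $(\sigma,\cJ)$, where $\sigma$ is a special subset with $|\sigma|\leq d+1$ and $\cJ$ is a set of open pairs of pairwise different sizes. We apply Proposition \ref{poly} with $\Lambda=B!$. Its conclusions persist if each $Q_j$, together with the $a_p$ for $|p|=j$, is translated by a vector $z_j\in\Lambda M$.

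Fix a regular subdivision $\cF_1$ of $\cF$ on whose cones all the functions $w\mapsto Q_j(w)$ are linear. This property is not affected by translations. Call $(w,y)\in N_\R\times\R^{2d-1}$ \emph{admissible} if $w$ has special support, lies in the relative interior of a cone $\gamma\in\cF_1$, and $y_j\neq Q_j(w)$ for at most $d-\dim\gamma$ indices $j$.

\begin{proposition}\label{transl}
After suitable translations, the following hold.
\begin{enumerate}
\item We have $\chi^b\in\m$ for all $j$ and all $b\in Q_j\cap M$.
\item Let $w$ have special support $\sigma$, and let $p_i$ be as in Lemma \ref{intervals}. The subgroup generated by $b_0$ and the $a_{p_i}$ maps onto $M_\sigma$. It contains an element $\mu\in\sigma^\perp$ in which some $b_{0,\alpha}$ with $(0,\alpha)\notin\sigma$ has a nonzero coefficient.
\item If $(w,y)$ and $(w',y)$ are admissible and $\langle b_0,w\rangle=\langle b_0,w'\rangle$, then $w=w'$.
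\end{enumerate}
\end{proposition}

\begin{proof}
We choose $z_1,z_2,\dots$ in turn. Each $z_j$ will be required to lie in a translate of a nonempty open cone, to lie in a coset of a sublattice of finite index, and to avoid finitely many proper affine subspaces. Such requirements can always be met together.

For (1), we take $z_j$ deep inside the cone where all the $v_i$ are positive. This cone contains $\sum b_{l,\alpha}$. Then $\chi^b/h$ is regular on $Y$, so it is integral over $\cO$. Since $h_0$ is in the conductor, $\chi^b\in x_1\cO$.

For (2), we impose the following on each of the $B$ couples $(\sigma,\cJ)$. The family $\{b_0\}\cup\{a_p\}_{p\in\cJ}$ must have
\begin{equation}\label{ranks}
\begin{aligned}
&\text{rank }\min(|\cJ|+1,|\sigma|)\text{ in }M_\sigma\otimes\Q,\\
&\text{rank at least }\min(|\cJ|,|\sigma|)\text{ in }M_\sigma/\ell M_\sigma,\text{ for each prime }\ell>B.
\end{aligned}
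\end{equation}
This holds for $\cJ=\emptyset$. At step $j$ we treat the sets $\cJ=\cJ'\cup\{p\}$, where $|p|=j$ and the pairs of $\cJ'$ have smaller sizes. The first condition excludes at most one proper affine subspace. The family of $\cJ'$ has rank $\min(|\cJ|,|\sigma|)$ over $\Q$, so the second condition is automatic for all but finitely many $\ell$. Modulo an exceptional prime $\ell>B$, this rank drops by exactly one, by induction. We must then keep $a_p$ outside a proper subspace of $M_\sigma/\ell M_\sigma$. This excludes at most a proportion $1/\ell$ of the classes of $z_j$ modulo $\ell$. There are at most $B<\ell$ such exclusions, so some class remains. The Chinese remainder theorem gives a suitable coset inside $\Lambda M$.

Now take $\cJ=\{p_i\}_{i\in\sigma}$. Its family spans $M_\sigma/\ell M_\sigma$ for $\ell>B$ by \eqref{ranks}. It does so for $\ell\leq B$ by Lemma \ref{intervals}, because $a_p\equiv\lambda(p)$ modulo $\Lambda$. So it generates $M_\sigma$. It has $|\sigma|+1$ members, so some non-trivial integer combination $\mu$ of them lies in $\sigma^\perp$. Choose $(0,\alpha)\notin\sigma$. By \eqref{ranks} for $\sigma\cup\{(0,\alpha)\}$, we have $\langle\mu,v_{(0,\alpha)}\rangle\neq0$. This number is the coefficient of $b_{0,\alpha}$ in $\mu$.

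For (3), observe that before translating, the admissible vectors lie in finitely many linear subspaces of dimension at most $d$, on each of which $b_0$ is nonzero. Translating replaces $y_j$ by $y_j+\langle z_j,w\rangle$. For two of these subspaces, possibly equal, let $U_0$ be the kernel of $b_0$ on their sum. Then $\dim U_0\leq2d-1$. Put
\[
U_j=U_{j-1}\cap\{y_j+\langle z_j,w\rangle=0\}.
\]
Unless $U_{j-1}\subset\{w=0\}$, we have $U_j\neq U_{j-1}$ for all $z_j$ outside a proper affine subspace. With such choices $U_{2d-1}\subset\{w=0\}$, which is (3).
\end{proof}

\section{Resolving a singularity with $2d-1$ additional functions}\label{s3}

We keep the polytopes given by Propositions \ref{poly} and \ref{transl}. For $1\leq j\leq2d-1$ and coefficients $c_{j,b}\in k^*$, put
\[
u_j=\sum_{b\in Q_j\cap M}c_{j,b}\,\chi^b\in\m,\qquad u_j^w=\sum_{b\in Q^w_j\cap M}c_{j,b}\,\chi^b .
\]
Our aim is to show that $(x_1,\dots,x_e,u_1,\dots,u_{2d-1})$ is torific.

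\subsection{The initial forms of the new functions}

We regard $u_j^w$ as a function on $T$. If $w$ has special support $\sigma$, we define
\[
\Phi_w=(\chi^{b_0},u_1^w,\dots,u^w_{2d-1})\colon V_\sigma\longrightarrow\A^{2d}.
\]
There are only finitely many such maps.

\begin{proposition}\label{initial}
Choose the $g_{l,\alpha}$ general, and then the $c_{j,b}$ general. Then for every $w$ with special support $\sigma$:
\begin{enumerate}
\item at each point of $V_\sigma$, those $u_j^w$ which vanish there have independent differentials, and the same holds on the preimage of $W\cap D^\circ_\sigma$ in $V_\sigma$;
\item $\Phi_w$ is injective and has injective differential.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use descending induction on $j$. If $Q_j^w$ is a point, $u_j^w$ has no zeros. Otherwise let $T'$ be the subtorus annihilated by $M_j^w$. By Proposition \ref{poly}(2), $T'$ preserves $V_\sigma$, the preimage of $W\cap D_\sigma^\circ$, and the hypersurfaces $u_{j'}^w=0$ for $j'>j$. So the smooth intersections already obtained are preimages of smooth subvarieties of $T/T'$. The ratios of the monomials of $u_j^w$ generate the character lattice of $T/T'$. Hence $u_j^w=0$ is a general hyperplane section for a projective embedding of $T/T'$, and Bertini's theorem applies.

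(2) Put $s=d-|\sigma|$, and take $\mu$ and $\alpha$ from Proposition \ref{transl}(2). We claim that for general $g_{l,\alpha'}$ the set
\[
\Xi=\{(y,y')\in D_\sigma^\circ\times D^\circ_\sigma\mid y\neq y',\ \chi^\mu(y)=\chi^\mu(y')\}
\]
has dimension less than $2s$. When $s=0$ this means that $\Xi$ is empty. The condition is constructible in the parameters. So it suffices to check it when $g_{0,\alpha}$ is general and the other sections are fixed. Varying $g_{0,\alpha}$ does not move $\bigcap_{i\in\sigma}D_i$. For fixed $y\neq y'$, the quotient $\chi^\mu(y)/\chi^\mu(y')$ is a constant times a nonzero power of $g_{0,\alpha}(y)/g_{0,\alpha}(y')$, the values being taken in local trivializations of $\cO(-F_0)$. It is not constant in $g_{0,\alpha}$, because $G_0$ separates points. The claim follows by taking one couple $(y,y')$ in each component of the complement of the diagonal.

By Proposition \ref{poly}(1), $\chi^{b_0}$ and the $\chi^{a_{p_i}}$ are components of $\Phi_w$, up to constants. Choose a complement of $\sigma^\perp$ in $M$ inside the subgroup generated by $b_0$ and the $a_{p_i}$. It gives a decomposition $V_\sigma=T_\sigma\times D_\sigma^\circ$. The first projection and $\chi^\mu$ are Laurent monomials in these components of $\Phi_w$. By Proposition \ref{poly}(3), each of the $2s$ functions $u_j^w$ with $2|\sigma|\leq j\leq 2d-1$ is a character of $T_\sigma$ times a function $\bar u_j$ on $D_\sigma^\circ$. It therefore suffices to show that
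\[
(\chi^\mu,\bar u_{2|\sigma|},\dots,\bar u_{2d-1})
\]
is injective on $D_\sigma^\circ$, with injective differential.

Each $\bar u_j$ is a general combination of characters whose ratios generate $\sigma^\perp$. So for $y\neq y'$, the equations $\bar u_j(y)=\bar u_j(y')$ impose $2s$ independent conditions on the coefficients. Since $\dim\Xi<2s$, we get injectivity. Likewise the differentials $d\bar u_j(y)$ can be prescribed arbitrarily. For $s\geq1$, the $2s\times s$ matrices of rank less than $s$ have codimension $s+1>\dim D^\circ_\sigma$. So the differential is injective everywhere.
\end{proof}

\subsection{The torific embedding}

\begin{theorem}\label{main}
Let $X$ be a germ of dimension $d$ with a log resolution $Y$ with respect to $x_1,\dots,x_e$. There are $u_1,\dots,u_{2d-1}\in\m$ such that the embedding
\[
(x_1,\dots,x_e,u_1,\dots,u_{2d-1})\colon X\hookrightarrow\A^{e+2d-1}
\]
is torific, with a strict transform which dominates $Y$. If the construction is applied to $S$ and to a log resolution of a triple $(O,X,S)$, the embedding is torific for the triple.
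\end{theorem}

\begin{proof}
Take the $u_j$ as in Proposition \ref{initial}. Let $(Y_1,D^1)$ be the toroidal modification $Y\times_{Z_\cF}Z_{\cF_1}$ of $(Y,D)$. Let $y$ be a closed point of $Y_1$, lying over the orbit of $\gamma\in\cF_1$. Take $w$ in the relative interior of $\gamma$. Its support $\sigma$ is special, and the stratum of $y$ is $V_\sigma/T_\gamma$.

Choose vertices $q_j$ of the $Q_j^w$. Near $y$ we have $u_j=\chi^{q_j}u'_j$, where $u'_j$ is regular and restricts to $u_j^w/\chi^{q_j}$ on the stratum. Let $J$ be the set of $j$ with $u'_j(y)=0$. By Proposition \ref{initial}(1), the equations of the components of $D^1$ at $y$ and the $u'_j$, $j\in J$, are part of a regular system of parameters. In particular
\begin{equation}\label{budget}
\dim\gamma+|J|\leq d .
\end{equation}
So the union $D^+$ of $D^1$ and the zeros of the $u_j$ is snc. For the same reason, the preimage of $W$ is transversal to $D^+$. We check the conditions of Proposition \ref{crit} on $(Y_1,D^+)$.

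\smallskip
\emph{Condition} (I). Monomial equations of the components of $D^1$ at $y$ give a decomposition $V_\sigma=T_\gamma\times V_\sigma/T_\gamma$. It identifies $\Omega_y(D^1)$ with the cotangent space of $V_\sigma$ at $(1,y)$. This identification preserves the forms $d\log\chi^b$, and sends $du'_j$ to $d(u_j^w/\chi^{q_j})$. By Proposition \ref{initial}(2), $\Omega_y(D^1)$ is spanned by $d\log x_1$, the $d\log u_j$ with $j\notin J$, and the $du'_j$ with $j\in J$. The forms of the last kind map to zero in $\Omega_y(D^+)$. So those of the first two kinds span the image of $\Omega_y(D^1)\to\Omega_y(D^+)$. The cokernel is spanned by the $d\log u_j$ with $j\in J$. This proves (I).

\smallskip
\emph{Condition} (II). Let $\eta$ be an arc. The orders of the functions $\chi^b$ along $\eta$ form a vector $w\in|\cF|$ with special support $\sigma$. Their leading coefficients form a point $\lc(\eta)\in V_\sigma$. If $w$ is in the relative interior of $\gamma\in\cF_1$, the center of $\eta$ is the image of $\lc(\eta)$ in $V_\sigma/T_\gamma$. We have
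\begin{equation}\label{expand}
u_j\circ\eta=u_j^w(\lc(\eta))\,t^{Q_j(w)}+\text{terms of higher order}.
\end{equation}
By \eqref{budget}, $w$ and the orders of the $u_j$ form an admissible vector.

Let $\eta'$ give the same leading terms as $\eta$ to $x_1$ and to the $u_j$. By Proposition \ref{transl}(3), it has the same vector $w$. By \eqref{expand}, $\Phi_w(\lc(\eta))=\Phi_w(\lc(\eta'))$. So $\lc(\eta)=\lc(\eta')$ by Proposition \ref{initial}(2). The two arcs thus have the same center, and give the same leading term to every $\chi^b$. The components of $D^+$ have local equations of the form $\chi^b$ or $u_j/\chi^{q_j}$, so (II) holds.

\smallskip
By Proposition \ref{crit} the embedding is torific, and the strict transform is a toroidal modification of $(Y_1,D^+)$. In the case of a triple, the preimage of $W$ in it is transversal to the boundary. It is therefore the strict transform of $X$, which is resolved by the same fan.
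\end{proof}

Together with Proposition \ref{exist}, this gives the announced upper bounds.

\begin{corollary}\label{cor}
\begin{enumerate}
\item A germ has a torific embedding in $\A^{e+2d-1}$ if $\operatorname{char}k=0$, or if $d\leq3$, or if it has a torific embedding in some affine space.
\item A triple $(O,X,S)$ with $\dim S=n$ has a torific embedding in $\A^{3n-1}$ if $\operatorname{char}k=0$, or if $\dim X\leq2$, or if it has a torific embedding in some affine space.
\end{enumerate}
In particular, in any characteristic, one additional function suffices for every reduced curve, and every triple $(O,C,\A^2)$ has a torific embedding in $\A^5$.
\end{corollary}

\begin{remark}
The embedding by maximal contact curves of \cite{FGM} is thus not of minimal dimension when the dual graph has more than five ends. On the other hand, it is explicit and it induces the minimal embedded resolution, which we do not claim for ours. In higher dimension our resolution need not be an isomorphism over the regular locus.
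\end{remark}

\section{The number of coordinates cannot be lowered}\label{s4}

In this section we study one exceptional divisor of a toric resolution as a subvariety of an orbit. For an irreducible subvariety $V$ of a torus $T$, we call
\[
V\times V\to T,\qquad (p_1,p_2)\mapsto p_1/p_2,
\]
the \emph{quotient map} of $V$. We fix an elliptic curve $C$ over $k$.

\subsection{The fibers of the quotient map}

Let $\Omega$ be an algebraic closure of $k(V\times V)$, and let $(p_1,p_2)\in V(\Omega)^2$ be the generic point. It lies on a unique irreducible component $\Gamma$ of its fiber under the quotient map. The first step of the next proof is the analogue for tori of a known property of sums of subvarieties of abelian varieties (compare \cite{De}). The last step is a version for cycles of the self-intersection argument used to prove theorems of Barth type \cite{Ba}.

\begin{lemma}\label{barth}
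Let $V$ be closed in $T$, and let $a$ be a morphism to $C$ from the closure of $V$ in a complete toric variety. Then the two functions on $V\times V$ obtained by composing $a$ with the projections are constant on $\Gamma$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the image of the quotient map. The point $z=p_1/p_2$ is generic in $Z$.

\smallskip
\emph{Step 1. If $\dim\Gamma>0$, then $Z$ is stable under a non-trivial subtorus.} Since $\Gamma$ is affine, it has a point $(v(t),v'(t))$ over $\Omega((t))$ such that the order vector $w$ of $v(t)$ is nonzero. For $c\in k^*$, the point $v(ct)/v'(t)=z\,v(ct)/v(t)$ lies on $Z$, and it tends to $c^wz$ as $t\to0$. Hence $c^wZ\subset Z$.

\smallskip
\emph{Step 2. Reduction to a proper intersection.} Let $R$ be the largest subtorus stabilizing $Z$, and let $V_R$ be the closure of the image of $V$ in $T/R$. Step 1 applied to $V_R$ gives $\dim Z=\dim R+2\dim V_R$. With $f=\dim V-\dim V_R$, we get $\dim\Gamma=2f-\dim R$.

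We now work over $\Omega$. Let $F_i$ be the component of $R\cap p_i^{-1}V$ through $1$. It has dimension $f$. Any component of $F_1\cap F_2$ through $1$ has dimension at least $2f-\dim R$. So $r\mapsto(p_1r,p_2r)$ identifies it with $\Gamma$.

Suppose that $a_1(r):=a(p_1r)$ is not constant on this component. Then the map
\[
F_1\times F_2\to R\times C,\qquad (r_1,r_2)\mapsto(r_1/r_2,a_1(r_1)),
\]
has a fiber of dimension $2f-\dim R-1$ at $(1,1)$, so it is dominant. Hence, for general $g\in R$, some component of $F_1\cap gF_2$ dominates $C$.

\smallskip
\emph{Step 3. The contradiction.} Take a smooth projective toric compactification $P$ of $R$. If its fan is fine enough, $a_1$ extends to the closure $\bar F_1$, and both $\bar F_1$ and $\bar F_2$ meet all orbits properly \cite{Te1}. For general $g$, the intersection $\bar F_1\cap g\bar F_2$ is then proper, by a dimension count in each orbit. So the class
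\[
\gamma=[g\bar F_2]\cdot[\bar F_1]\in CH_*(\bar F_1)
\]
is represented by an effective cycle with a component dominating $C$.

The group $CH_*(P)$ is generated by orbit closures, and $F_1$, $F_2$ are conjugate under an automorphism of $\Omega$ over $k$. Hence $[g\bar F_2]=[\bar F_1]$ in $CH_*(P)$. Let $\iota\colon\bar F_1\to P$ be the inclusion. For $\beta,\beta'\in CH_*(\bar F_1)$ we have $(\iota_*\beta)\cdot\beta'=(\iota_*\beta')\cdot\beta$ in $CH_*(\bar F_1)$, since both sides equal the refined product of $\beta$ and $\beta'$ in $P$ \cite[Section 8.1]{Fu}.

Take $\beta=a_1^*\alpha\cap[\bar F_1]$ with $\alpha\in\mathrm{Pic}^0(C)$. The class $\iota_*\beta$ is numerically trivial, and hence zero because $P$ is a smooth projective toric variety. Therefore
\[
a_1^*\alpha\cap\gamma=(\iota_*[\bar F_1])\cdot\beta=(\iota_*\beta)\cdot[\bar F_1]=0 .
\]
Cut $\gamma$ with $\dim\gamma-1$ hyperplanes and push forward to $C$. The result is $n[C]$ with $n>0$. The projection formula gives $n\alpha=0$ for all $\alpha\in\mathrm{Pic}^0(C)$, which is absurd. The second projection is treated symmetrically.
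\end{proof}

\subsection{An obstruction given by a divisorial valuation}

Let $X$ be an irreducible germ, and let $\nu$ be a divisorial valuation centered at $O$. Fix an integer $q\geq2$ which is invertible in $k$. We say that $\nu$ is \emph{hidden} if there is a rational function $s$ with $\nu(s)=1$ such that each $f\in\m\setminus\m^2$ satisfies
\[
\nu(f-cs^{qa})>qa\quad\text{for some } c\in k^*\text{ and some integer } a\geq1 .
\]
Suppose for instance that $\m$ has generators $x_1,\dots,x_e$ with
\begin{equation}\label{hidden}
\nu(x_i-c_is^{qa_i})>qa_i,\qquad a_i=e+i-1,\quad c_i\in k^*.
\end{equation}
Then $\nu\geq 2qe>qa_e$ on $\m^2$. It follows that the $x_i$ are minimal generators and that $\nu$ is hidden.

Consider a torific embedding $(f_1,\dots,f_m)$, with strict transform $X'$ for a fan which resolves $X$. Assume that the center of $\nu$ on $X'$ is a divisor $E$. By transversality, $w=(\nu(f_1),\dots,\nu(f_m))$ is the primitive vector of a ray $\rho$ of the fan. The divisor $E$ is a smooth closed subvariety of the complete toric variety $\overline{O(\rho)}$, transversal to its boundary. Put $E^\circ=E\cap O(\rho)$.

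\begin{proposition}\label{obstr}
If $\nu$ is hidden and the quotient map of $E^\circ\subset O(\rho)$ is generically finite, then $m\geq e+2d-1$.
\end{proposition}

\begin{proof}
We may assume that $f_1,\dots,f_e\notin\m^2$. The restrictions to $E$ of the functions $f_i/s^{w_i}$ define a rational map $\phi\colon E\dashrightarrow(k^*)^m$. It lifts the inclusion $E^\circ\subset O(\rho)$, and its first $e$ coordinates are constant. So $(p,p')\mapsto\phi(p)/\phi(p')$ is a generically finite rational map from $E\times E$ to the subtorus $T'$ where the first $e$ coordinates equal $1$.

Suppose that $m-e\leq2d-2$. Then this map is dominant. Let $\zeta\neq1$ be a $q$-th root of unity. The point $\zeta^w$ lies in $T'$, because $q$ divides $w_1,\dots,w_e$. So there are $p,p'\in E^\circ(k((t)))$, in the domain of $\phi$, such that $\phi(p)/\phi(p')$ tends to $\zeta^w$. Then $p/p'$ tends to $1$ in $O(\rho)$. Hence $p$ and $p'$ have the same limit $y\in E$.

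Let $U$ be a Laurent monomial of $w$-weight one, and put $\xi=U\circ\phi\in k(E)$. Then $\xi(p)/\xi(p')$ tends to $\zeta$. The first coordinate of $\phi$ is constant, so $\xi^{w_1}$ is a constant times a character of $O(\rho)$. Thus the divisor of $\xi$ is supported on $E\setminus E^\circ$. By transversality, $\xi$ is a character of $O(\rho)$ times a unit at $y$. So $\xi(p)/\xi(p')$ tends to $1$, a contradiction.
\end{proof}

To know that the center of $\nu$ is a divisor, we use a result of Abhyankar \cite[Proposition 3]{Ab}. If the center $x$ of a divisorial valuation on a regular scheme has codimension at least two, then its residue field has the form $K'(z)$, where $K'\supset k(x)$ and $z$ is transcendental over $K'$. We also use that a rational map from a smooth variety to an abelian variety is a morphism, and that it is constant if the source is a projective line.

\subsection{The extremal singularities}

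\begin{theorem}\label{low1}
For all $e>d\geq1$ there is an irreducible germ of dimension $d$ and embedding dimension $e$ which has no torific embedding in $\A^m$ with $m<e+2d-1$.
\end{theorem}

\begin{proof}
Let $R=\bigoplus R_n$ be the section ring of a sufficiently ample line bundle on $C^{d-1}$. For $d=1$ it is a polynomial ring in one variable. The order function of its completion $\hat R$ is a divisorial valuation $\nu$, with residue field $k(C^{d-1})$. Take $0\neq s\in R_1$, and $a_i$ as in \eqref{hidden}.

Let $n>2qe$ be invertible in $k$. General elements $z_1,\dots,z_d\in R_n$ define a finite separable map $\Spec R\to\A^d$. So do the functions $x_i=z_i+cs^{qa_i}$, $1\le i\leq d$, for general $c\in k^*$. Indeed, their top degree forms are the $z_i$, and separability is an open condition on $c$. So the fraction field of $\hat R$ is finite and separable over that of $k[[x_1,\dots,x_d]]$. Take a primitive element $z\in\hat R$. After multiplying it by a power of $x_1$, we have $\nu(z)>2qe$. For general $c'\in k$, the element $x_{d+1}=s^{qa_{d+1}}+c'z$ is also primitive. Put $x_i=s^{qa_i}$ for $d+1<i\leq e$.

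The subring $\cO=k[[x_1,\dots,x_e]]$ of $\hat R$ has normalization $\hat R$ and satisfies \eqref{hidden}. So its embedding dimension is $e$, and $\nu$ is hidden.

Take a torific embedding of $\Spec\cO$ in $\A^m$. Since $C^{d-1}$ is not ruled, the center of $\nu$ on the strict transform is a divisor $E$. There is a birational morphism $E\to C^{d-1}$. Lemma \ref{barth}, applied to its $d-1$ components, shows that $\Gamma$ is a point. So the quotient map of $E^\circ$ is generically finite, and Proposition \ref{obstr} applies.
\end{proof}

Over a regular germ all exceptional divisors are ruled. For triples we therefore use a ruled divisor whose rulings are forced to meet the boundary three times.

\begin{theorem}\label{low2}
For each $n\geq2$ there is a reduced hypersurface $X$ in $S=\Spec k[[x_1,\dots,x_n]]$ such that the triple $(O,X,S)$ has no torific embedding in $\A^m$ with $m<3n-1$.
\end{theorem}

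\begin{proof}
Put $a_i=n+i-1$. Complete this primitive column vector to a unimodular matrix, with other entries $n_{il}$ for $2\leq l\leq n$. The formulas
\[
x_i=\bigl(s^q(1+sy_2)\bigr)^{a_i}(1+s)^{n_{i2}}\prod_{l\geq3}(1+sy_l)^{n_{il}}
\]
identify $k(x_1,\dots,x_n)$ with $k(s,y_2,\dots,y_n)$. Let $\beta\in k[y_2,\dots,y_n]$ be an irreducible polynomial defining a hypersurface birational to $C^{n-2}$. Let $\nu$ be the order valuation of the two-dimensional regular local ring $k[s,y_2,\dots,y_n]_{(s,\beta)}$. It is a divisorial valuation centered at $O$, and we extend it to $S$. Its residue field is $k(C^{n-2})(\theta)$, where $\theta=\beta/s$. It satisfies \eqref{hidden} with $e=n$, so it is hidden.

Choose distinct $c_1,c_2,c_3\in k$ such that no $\theta-c_l$ vanishes along $\{x_1=0\}$. Let $X\subset S$ be the reduced union of the zeros and poles of the six functions $\theta-c_l$ and $\theta-c_l-x_1$. Consider a torific embedding of the triple in $\A^m$, with strict transforms $X'\subset S'$. The divisors of the six functions on $S'$ are supported on the union of $X'$ and the boundary, which is snc.

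\smallskip
\emph{The center $x$ of $\nu$ on $S'$ has codimension one.} We use an observation from \cite[Lemma 4.7]{BM}. At $x$, write $\theta-c_1=ut^a/t^b$, where $u$ is a unit and $t^a,t^b$ are coprime monomials in the equations of the snc divisor. If $a$ and $b$ were both nonzero, the numerator $ut^a+(c_1-c_2)t^b$ of $\theta-c_2$ would be a non-unit divisible by none of these equations. This is impossible. So $\theta-c_1$ or its inverse is regular at $x$. Since $\nu(\theta-c_1)=0$, the residue of $\theta$ lies in $k(x)$.

If $x$ had codimension at least two, the residue field of $\nu$ would be $K'(z)$ with $K'\supset k(x)$. The field $K'$ would contain $\theta$. It would also contain $k(C^{n-2})$, because maps from $\mathbb{P}^1_{K'}$ to $C^{n-2}$ are constant. This is absurd. So the center of $\nu$ is a divisor $E$, with a morphism $a\colon E\to C^{n-2}$. The generic fiber of $a$ is a projective line with coordinate $\theta$.

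\smallskip
\emph{The three points $\theta=c_l$ of this line are not in $E^\circ$.} Otherwise $E$ is the only boundary component through such a point. The functions $\theta-c_l$ and $\theta-c_l-x_1$ have order zero along $E$, so near this point their divisors are multiples of the regular divisor $X'$. They have the same restriction to $E$, and it vanishes at the point. So both vanish along the same component of $X'$. Then $x_1$ and $\theta-c_l$ vanish on a common component of $X$, against the choice of $c_l$.

\smallskip
\emph{The quotient map of $E^\circ$ is generically finite.} By Lemma \ref{barth}, $\Gamma\subset\Gamma_1\times\Gamma_2$, where $\Gamma_i$ is the fiber of $a|_{E^\circ}$ through $p_i$. Each $\Gamma_i$ is closed in the torus, and is a projective line minus at least three points. Suppose that $\dim\Gamma>0$. The point $(p_1,p_2)$ is generic in $\Gamma_1\times\Gamma_2$ over the field $k(a(p_1),a(p_2))$. So the quotients of points of $\Gamma_1$ by points of $\Gamma_2$ fill only a curve. The translate $p^{-1}\Gamma_1$ is then the same for all $p\in\Gamma_2$. Hence $\Gamma_1$ has an infinite stabilizer, and is a coset of a one-dimensional subtorus. But such a coset is a projective line minus two points.

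\smallskip
Proposition \ref{obstr}, applied to $S$ with $e=d=n$, now gives $m\geq3n-1$.
\end{proof}

\end{document}
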